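# ON THE SHIFTED MOMENTS OF THE RIEMANN ZETA-FUNCTION WITH SHIFTS EXCEEDING $\sqrt T$

Claude

*Autonomous unpublished manuscript*

2020 *Mathematics Subject Classification*. Primary 11M06, Secondary 11M50.

**Abstract.** The conjectural formula for the shifted $2k$-th moment of $\zeta(\frac12+it)$ is customarily stated with the error term $O(T^{1/2+\varepsilon})$, for imaginary shifts as large as $T^{1-\varepsilon}$. We prove unconditionally that, for every $k\ge3$, it fails as soon as the shifts may reach $T^\theta$ with $\theta>\frac12$. For $\theta$ close to $\frac12$ the error is $\gg T^{(1+\theta)/3}$, even with a smooth weight and the exact gamma-factors. For $\theta$ close to 1 the formula fails also when $k=2$, and no power saving can hold for all $k$.

## 1. The recipe and the function $E_k(T,H)$

Let $\chi(s)=\zeta(s)/\zeta(1-s)$. For real numbers $a_1,\dots,a_k,b_1,\dots,b_k$, called the shifts, put

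$$P(t)=\prod_{l=1}^k\zeta(\tfrac12+it+ia_l)\,\zeta(\tfrac12-it-ib_l).\tag{1.1}$$

The recipe of Conrey, Farmer, Keating, Rubinstein and Snaith [4] predicts that $P(t)$ has the same mean values as

$$R(t)=\sum_{|U|=|V|}c_{U,V}\prod_{l\in U}\chi(\tfrac12+it+ia_l)\prod_{l\in V}\chi(\tfrac12-it-ib_l),\tag{1.2}$$

where $U,V$ run over subsets of $\{1,\dots,k\}$. Here

$$c_{\emptyset,\emptyset}=\prod_{l,m}\zeta(1+ia_l-ib_m)\prod_p\mathcal A_p,$$

$$\mathcal A_p=\prod_{l,m}\Bigl(1-\frac1{p^{1+ia_l-ib_m}}\Bigr)\int_0^1\prod_l\Bigl(1-\frac{e^{2\pi ix}}{p^{1/2+ia_l}}\Bigr)^{-1}\Bigl(1-\frac{e^{-2\pi ix}}{p^{1/2-ib_l}}\Bigr)^{-1}dx,$$

and $c_{U,V}$ is obtained from $c_{\emptyset,\emptyset}$ by exchanging the $a_l$ $(l\in U)$ with the $b_l$ $(l\in V)$.

We call the shifts *admissible* if any two of the $2k$ numbers differ by at least 1. Since $\mathcal A_p=1+O_k(p^{-2})$, admissible shifts of size at most $T$ satisfy

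$$c_{U,V}\ll(\log T)^{k^2}.\tag{1.3}$$

Nothing else about these coefficients will be needed, except that they do not depend on $t$.

The uniform version of the conjecture asserts that

$$\int_0^T\bigl(P(t)-R(t)\bigr)\,dt\ll_{k,\varepsilon}T^{1/2+\varepsilon}\qquad(|a_l|,|b_l|\le T^{1-\varepsilon}).\tag{1.4}$$

This is the case without denominators of the ratios conjecture of Conrey, Farmer and Zirnbauer [5], in the range of shifts adopted by Conrey and Snaith [7], [8].

To exclude any effect of the sharp cut-off, fix a smooth function $W\not\equiv0$ supported in $[1,\frac65]$, and define

$$E_k(T,H)=\sup\Bigl|\int_0^\infty\bigl(P(t)-R(t)\bigr)W(t/T')\,dt\Bigr|.\tag{1.5}$$

The supremum is over $T\le T'\le2T$ and over admissible shifts of absolute value at most $H$. By partial integration, (1.4) implies

$$E_k(T,T^\theta)\ll T^{1/2+\varepsilon}\tag{1.6}$$

for every $\theta<1$.

For $k=1$ Bettin [2] proved an asymptotic formula with shifts up to $T^{2-\varepsilon}$. For $k=2$ and small shifts there is Motohashi's explicit formula [14], and Kovaleva [13] evaluated the correlation of two squares of $|\zeta|$ at distances up to $T^{3/2-\varepsilon}$. For $k\ge3$ no asymptotic formula is known without shifts. In some other families the recipe is known to need correction: see Diaconu–Whitehead [9] for quadratic characters, Young [17] for cosets of characters, and Baluyot–Čech [1] for twists of an elliptic curve.

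Our argument uses three familiar devices:

- integration over the shifts, which selects parts of a Dirichlet series (cf. Conrey–Keating [6]);
- the conversion of an integral containing $\chi(1-s)$ into a sum of coefficients (Gonek [10]; see [3] for the case of $d_3(n)$);
- the resonance of such a sum with one term of its dual (cf. Kaczorowski–Perelli [12]).

An ordinary stationary point in the dual term contributes $T^{1/2}$, in agreement with (1.4). Shifts larger than $\sqrt T$ allow us to make the stationary point degenerate.

Section 2 contains five lemmas. The main result, that (1.6) is false for every $k\ge3$ and every $\theta>\frac12$, is proved in Section 3. Shifts close to $T$ are treated in Section 4, and Section 5 discusses the range that remains open.

## 2. Averages over the shifts and a summation formula

Throughout, $T$ is large and $\eta\in(0,\frac1{10}]$ is fixed. A quantity is *negligible* if it is $O_N(T^{-N})$ for every $N$. Implied constants may depend on $k,\theta,\eta,W$ and on the order of any derivative.

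For $t\ge1$ write $\chi(\frac12+it)=e^{-i\vartheta(t)}$. Stirling's formula gives

$$\vartheta(t)=t\log\frac t{2\pi}-t-\frac\pi4+O\Bigl(\frac1t\Bigr),\tag{2.1}$$

and this may be differentiated any number of times. We shall also use $\zeta(\frac12+it)\ll(1+|t|)^{1/4}$. For these facts see [16].

**LEMMA 1.** *Let $g$ be smooth and supported in a fixed compact interval $J$, with $g^{(r)}\ll1$ for $r\ge0$. Let $\phi$ be real and smooth on $J$, and put $I=\int g(y)e^{iY\phi(y)}dy$, where $Y$ is large.*

*a) If $|\phi'|\gg1$, and $\phi^{(r)}\ll1$ for $r\ge2$, then $I\ll_NY^{-N}$.*

*b) Let $\phi'(y)=(y-1)^dh(y)$, where $d\ge1$, $|h|\gg1$, and $h^{(r)}\ll1$ for $r\ge0$. If $|g(1)|\gg1$, then $|I|\asymp Y^{-1/(d+1)}$.*

**Proof.** Part a) follows by integration by parts. In b) put $n=d+1$ and substitute $\phi(y)-\phi(1)=\pm v^n$. This change of variable and its inverse have bounded derivatives. For the new amplitude $g_1$ one has (see [15, Chapter VIII])

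$$\int g_1(v)e^{\pm iYv^n}dv=g_1(0)Y^{-1/n}\int_{-\infty}^\infty e^{\pm iv^n}dv+O(Y^{-2/n}),$$

and the integral on the right is not zero. ∎

From now on let

$$w(x)=W(x)-\tfrac56W(\tfrac56x).$$

This function is supported in $[1,\frac{36}{25}]$ and has integral zero. Fix $x_0\in(1,\frac65)$ with $W(x_0)\ne0$, so that $w(x_0)\ne0$. Put $T_0=x_0T$ and $y=t/T_0$. On the support of $w(t/T)$ we have

$$\tfrac56\le y\le\tfrac32,\qquad|1-1/y|\le\tfrac13.\tag{2.2}$$

The product of $\chi$-factors in (1.2) equals $e^{i\Phi_{U,V}(t)}$, where

$$\Phi_{U,V}(t)=\sum_{l\in V}\vartheta(t+b_l)-\sum_{l\in U}\vartheta(t+a_l).$$

We say that the pair $(U,V)$ *oscillates* if $\int e^{i\Phi_{U,V}(t)}w(t/T)\,dt$ is negligible. We also put

$$\Delta_{U,V}=\sum_{l\in V}b_l-\sum_{l\in U}a_l.$$

**LEMMA 2.** *Let $H=T^\theta$ with $\frac12<\theta<1$, and let the shifts be admissible and of size at most $H$.*

*a) If $\Delta_{U,V}\,T/H^2$ exceeds a suitable constant in absolute value, then $(U,V)$ oscillates.*

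*b) If every pair other than $(\emptyset,\emptyset)$ oscillates, then*

$$\Bigl|\int P(t)w(t/T)\,dt\Bigr|\le2E_k(T,H)+O(1).\tag{2.3}$$

**Proof.** Since $|U|=|V|$, formula (2.1) gives

$$\frac d{dy}\Phi_{U,V}(T_0y)=\frac{\Delta_{U,V}}y+O\Bigl(\frac{H^2}T\Bigr),$$

and the derivatives of the error term obey the same bound. Thus a) follows from Lemma 1a).

In b), the term $(\emptyset,\emptyset)$ contributes nothing to $\int R(t)w(t/T)\,dt$, because $\int w=0$. The other terms are negligible by (1.3). It remains to use (1.5) with $T'=T$ and $T'=\frac65T$. ∎

The next lemma shows that a slight averaging over a shift can replace a factor of $P(t)$ by a single term. For a fixed $\omega\in C_c^\infty(\mathbb R)$ let $K(u)=\frac1{2\pi}\int\omega(x)e^{iux}dx$. Given $1\le L\ll T^{1/8}$ and $1\le X\le T$, consider the complex measure

$$d\nu(u)=L^{-1}K(u/L)X^{iu}\,du\qquad(|u|\le LT^\eta).\tag{2.4}$$

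It does not depend on $t$, and its total variation is $O(1)$.

**LEMMA 3.** *Let $\frac12T\le t\le2T$ and $G(t)=\int\zeta(\frac12+it+iu)\,d\nu(u)$. Then, with a negligible error,*

$$G(t)=\sum_{n\ge1}\omega\Bigl(L\log\frac nX\Bigr)n^{-1/2-it}.\tag{2.5}$$

*Moreover*

$$G(t)=\chi(\tfrac12+it)\sum_{m\ge1}\omega\Bigl(L\log\frac t{2\pi mX}\Bigr)m^{-1/2+it}+O(L^2T^{-3/4}).\tag{2.6}$$

*The error in (2.6) is negligible if $\omega$ is constant near each of the points $L\log(t/2\pi mX)$.*

**Proof.** The function $K$ is entire and decays rapidly in horizontal strips. Hence the restriction on $u$ may be removed or restored at a negligible cost. Also

$$\int_{-\infty}^\infty L^{-1}K(u/L)e^{-iuv}du=\omega(Lv).$$

To obtain (2.5), move the path to $\operatorname{Im}u=-1$ and integrate the Dirichlet series termwise. The pole crossed has $|u|\asymp T$, so its residue is negligible.

For (2.6) we use the functional equation in the form

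$$\zeta(\tfrac12+it+iu)=\chi(\tfrac12+it)\Bigl(\frac t{2\pi}\Bigr)^{-iu}e^{-i\rho(u)}\zeta(\tfrac12-it-iu),$$

where, for $|u|\le LT^\eta\le T^{1/4}$,

$$\rho(u)=\vartheta(t+u)-\vartheta(t)-u\log\frac t{2\pi}\ll\frac{|u|+u^2}T.$$

Replacing $e^{-i\rho(u)}$ by 1 costs $O(L^2T^{-3/4})$. We then move the path to $\operatorname{Im}u=1$ and obtain (2.6).

For the last assertion, expand $\rho$ and the exponential by Taylor's formula. For any $N$ this gives $e^{-i\rho(u)}=1+\sum_{1\le r\le r_0}c_r(t)u^r+O(T^{-N})$, with $r_0=r_0(N)$ and $c_r(t)\ll1$. The term $u^r$ leads to a multiple of the sum in (2.6) with $\omega^{(r)}$ in place of $\omega$. By hypothesis that sum vanishes. ∎

The factors $\zeta(\frac12-it-ib_l)$ will be treated by means of the conjugate measure.

In the remaining two lemmas we suppose that

$$1\le Y\le T^{1/4},\qquad YT^\eta\le B\le\tfrac12A,\qquad A\le T^{3/4},$$

and that $F$ is smooth and supported in $[T,\frac32T]$, with $F^{(r)}\ll(Y/T)^r$ for $r\ge0$. We write

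$$Z(s)=\zeta(s)\zeta(s+iA)\zeta(s+iB)=\sum_{n\ge1}\alpha_nn^{-s},\qquad|\alpha_n|\le d_3(n).$$

**LEMMA 4.** *We have*

$$\int Z(\tfrac12+it)\chi(\tfrac12-it)F(t)\,dt=2\pi\sum_{n\ge1}\alpha_nF(2\pi n)+O(Y^2\log^2T).\tag{2.7}$$

**Proof.** In the integral $\frac1{2\pi i}\int_{(1)}Z(\frac12+it+z)\Gamma(z)T^{6z}dz$ move the path to $\operatorname{Re}z=-\frac12$. On the support of $F$ this gives

$$Z(\tfrac12+it)=\sum_{n\ge1}\alpha_nn^{-1/2-it}e^{-n/T^6}+O(T^{-1}).$$

So we have to evaluate

$$I_n=n^{-1/2}\int F(t)e^{i\vartheta(t)-it\log n}dt.$$

If $2\pi n\notin[\frac12T,2T]$, the derivative of the phase is $\gg1$. Each integration by parts then gains $Y/T$, and these terms are negligible in total.

For the other $n$ substitute $t=2\pi nv$. By (2.1) the phase is $2\pi n(v\log v-v)-\frac\pi4$, apart from a term which may be included in the amplitude. The stationary point is $v=1$, and $e^{-2\pi in}=1$. The stationary phase formula [11, Theorem 7.7.5] therefore gives

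$$I_n=2\pi F(2\pi n)+O(Y^2T^{-1}+Y^4T^{-3/2})=2\pi F(2\pi n)+O(Y^2T^{-1}).$$

Summation over $n\ll T$ proves (2.7). ∎

Since $A$ and $B$ are much larger than $Y$, two of the three gamma-factors of $Z(s)$ act on $F$ almost like dilations. Consequently the sum in (2.7) has a summation formula with a cosine kernel.

**LEMMA 5.** *Let $M=AB/4\pi^2$ and $\kappa=\chi(\frac12+iA)\chi(\frac12+iB)$, so that $|\kappa|=1$. Put $F_m=\int F(t)e^{-imt/M}dt$. Then*

$$2\pi\sum_{n\ge1}\alpha_nF(2\pi n)=\zeta(1+iA)\zeta(1+iB)F_0+\frac\kappa{\sqrt M}\sum_{m\ne0}\overline{\alpha_{|m|}}\,F_m+O\Bigl(\frac{T^{1/2}Y^{5/2}(YAB)^{1/4}}B\Bigr).\tag{2.8}$$

**Proof.** Let $f(x)=F(2\pi x)$, and let $\tilde f(s)=\int_0^\infty f(x)x^{s-1}dx$ be its Mellin transform. For bounded $\sigma$ we have $\tilde f(\sigma+i\tau)\ll_NT^\sigma(1+|\tau|/Y)^{-N}$. Parseval's formula, applied to $f$ and to $(x\,d/dx)^4f$, gives

$$\int_{-\infty}^\infty|\tilde f(\tfrac12+i\tau)|^2\Bigl(1+\frac{|\tau|}Y\Bigr)^8d\tau\ll T.$$

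By the Cauchy–Schwarz inequality it follows that

$$\int_{-\infty}^\infty|\tilde f(\tfrac12+i\tau)|\Bigl(1+\frac{|\tau|}Y\Bigr)^3d\tau\ll(TY)^{1/2}.\tag{2.9}$$

We start from $\sum\alpha_nf(n)=\frac1{2\pi i}\int_{(2)}\tilde f(s)Z(s)\,ds$ and move the path to $\sigma=\frac12$. The pole at $s=1$ gives the first term on the right of (2.8). The poles at $1-iA$ and $1-iB$ give negligible amounts.

For $s=\frac12+i\tau$ we have

$$Z(s)=\chi(s+iA)\chi(s+iB)Z_1(s),\qquad Z_1(s)=\zeta(s)\zeta(1-s-iA)\zeta(1-s-iB),$$

and

$$\chi(s+iA)\chi(s+iB)=\kappa M^{1/2-s}+O\Bigl(\frac{1+\tau^2}B\Bigr).$$

The last formula follows from (2.1) if $\tau^2\le B$, and it is trivial otherwise. Also $Z_1(s)\ll(YAB)^{1/4}(1+|\tau|/Y)$. By (2.9), the $O$-term therefore produces the error term in (2.8).

In the remaining integral move the path to $\sigma=-1$. The poles at $-iA$ and $-iB$ give negligible amounts. On the new line $Z_1(s)=\chi(s)\sum_{m\ge1}\overline{\alpha_m}\,m^{s-1}$. Finally, for $v>0$,

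$$\frac1{2\pi i}\int_{(-1)}\tilde f(s)\chi(s)v^{s-1}ds=2\int_0^\infty f(x)\cos(2\pi xv)\,dx.$$

Taking $v=m/M$ we obtain (2.8). ∎

## 3. Shifts beyond $\sqrt T$

We can now prove the main result.

**THEOREM 1.** *Let $k\ge3$ and $\frac12<\theta\le\frac{17}{32}$. Then, for all sufficiently large $T$,*

$$E_k(T,T^\theta)\gg T^{(1+\theta)/3}.\tag{3.1}$$

**Proof.** Put

$$A=4^{-2k}T^\theta,\qquad Y=\frac{A^2}{T_0},\qquad B=\frac{4\pi^2T_0}{AY},\qquad\eta=\theta-\tfrac12.$$

Then

$$Y\asymp T^{2\eta}\ll T^{1/16},\qquad A\asymp(TY)^{1/2},\qquad B\asymp T^{1/2}Y^{-3/2},\qquad M=\frac{AB}{4\pi^2}=\frac{T_0}Y.$$

In particular each of $T^\eta,Y,B,A$ is smaller than the next by a power of $T$. We choose

$$a_1=0,\qquad a_2=B,\qquad a_3=-2Y,\qquad b_1=A,\qquad b_2=-A,\tag{3.2}$$

and give the other $2k-5$ shifts the values $4A,4^2A,\dots,4^{2k-5}A$. The shifts $a_1,a_2,b_1$ stay fixed, while each of the others may be perturbed by at most $T^\eta$. All the resulting systems are admissible and of size at most $H=T^\theta$.

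We show first that, for each of these systems, every pair $(U,V)\ne(\emptyset,\emptyset)$ oscillates. Here $H^2/T\asymp Y$.

If the pair involves one of the shifts near $4^jA$, the largest of these dominates, and $|\Delta_{U,V}|\ge A$. Otherwise $U\subseteq\{1,2,3\}$ and $V\subseteq\{1,2\}$. If $|V|=1$, then $|\Delta_{U,V}|\sim A$. If $V=\{1,2\}$ and $2\in U$, then $|\Delta_{U,V}|\sim B$. In all these cases Lemma 2a) applies.

There remains the pair $U=\{1,3\}$, $V=\{1,2\}$. For the unperturbed shifts its phase is

$$\psi(t)=\vartheta(t+A)+\vartheta(t-A)-\vartheta(t)-\vartheta(t-2Y).$$

By (2.1),

$$\psi'(t)=\log\Bigl(1-\frac{A^2}{t^2}\Bigr)-\log\Bigl(1-\frac{2Y}t\Bigr)+O(T^{-2}).$$

Since $A^2=YT_0$, this gives

$$\frac d{dy}\psi(T_0y)=Y\Bigl(1-\Bigl(1-\frac1y\Bigr)^2\Bigr)+O\Bigl(\frac{Y^2}T\Bigr),\tag{3.3}$$

with the same bound for the derivatives of the error term. The perturbations change (3.3) and its derivatives by $O(T^\eta)$. By (2.2) the main term is at least $\frac89Y$. Hence this pair also oscillates, by Lemma 1a). Thus (2.3) holds for all our systems of shifts.

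Next we average over the perturbations, using measures (2.4) with $L=1$.

For the shifts near $4^jA$ take $X=1$, and let $\omega$ be supported in $[-\frac12,\frac12]$ with $\omega(0)=1$. By (2.5) the corresponding factors of $P(t)$ are replaced by 1.

For $a_3$ and $b_2$ take $X=T/2\pi$. Let $\omega$ equal 1 near $[\log\frac9{10},\log\frac32]$ and vanish on $(-\infty,\log\frac45]$. Only $m=1$ then contributes to (2.6), and the last assertion of Lemma 3 applies. So these two factors are replaced by $e^{-i\vartheta(t-2Y)}$ and $e^{i\vartheta(t-A)}$.

All errors so far are negligible. Moreover

$$\zeta(\tfrac12-it-iA)=e^{i\vartheta(t+A)}\zeta(\tfrac12+it+iA).$$

Hence the average of $\int P(t)w(t/T)\,dt$ differs by a negligible amount from

$$I=\int Z(\tfrac12+it)\chi(\tfrac12-it)F(t)\,dt,\qquad F(t)=w(t/T)e^{i\psi(t)}.$$

As the measures have bounded total variation, (2.3) yields

$$I\ll E_k(T,H)+1.\tag{3.4}$$

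It remains to evaluate $I$. By (3.3) we have $F^{(r)}\ll(Y/T)^r$, so Lemmas 4 and 5 apply. Since $YAB\asymp T$, the error term in (2.8) is $O(T^{1/4}Y^4)=O(T^{1/2})$. Therefore

$$I=\zeta(1+iA)\zeta(1+iB)F_0+\kappa\Bigl(\frac Y{T_0}\Bigr)^{1/2}\sum_{m\ne0}\overline{\alpha_{|m|}}\,F_m+O(T^{1/2}).\tag{3.5}$$

Now $t/M=Yy$. Including the error term of (3.3) in the amplitude, we may write

$$F_m=T_0\int g(y)e^{iY\phi_m(y)}dy,\qquad\phi_m'(y)=1-m-\frac{(y-1)^2}{y^2},$$

where $g$ has bounded derivatives and $|g(y)|=|w(x_0y)|$.

If $m\ne1$, then $|\phi_m'|\ge\frac89|m-1|$ by (2.2). Lemma 1a) gives $F_m\ll_NT(|m-1|Y)^{-N}$, so these terms of (3.5) are negligible in total.

For $m=1$ the derivative has a double zero at $y=1$, and Lemma 1b) gives $|F_1|\asymp TY^{-1/3}$. Since $\alpha_1=1$, we conclude that

$$|I|\asymp T^{1/2}Y^{1/6}\asymp T^{(1+\theta)/3}.$$

Together with (3.4) this proves (3.1). ∎

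**Corollary 1.** *Let $k\ge3$ and $\frac12<\theta<1$. Then the bound in (1.4) is false even when the shifts are restricted to $|a_l|,|b_l|\le T^\theta$.*

**Proof of Corollary 1.** We may decrease $\theta$ so that $\theta\le\frac{17}{32}$. The restricted bound would imply (1.6) for this $\theta$. That contradicts (3.1), since $(1+\theta)/3>\frac12$. ∎

The conjecture is often written with $(t/2\pi)^{i\Delta_{U,V}}$ in place of the $\chi$-factors. Theorem 1 holds for that version as well, because $|\Delta_{U,V}|\gg Y$ for every non-empty pair in the proof. Nor does the presence of denominators help.

**Corollary 2.** *Assume the Riemann Hypothesis, and fix $0<\gamma<\frac14$ and $j\ge1$. Replace $P(t)$ by*

$$P(t)\prod_{l=1}^j\zeta(\tfrac12+\gamma+it+ia_l')^{-1}\,\zeta(\tfrac12+\gamma-it-ib_l')^{-1},$$

*and replace $R(t)$ by the prediction of the ratios conjecture. If the supremum in (1.5) is also taken over real $a_l',b_l'$ of size at most $H$, then Theorem 1 remains true.*

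**Proof of Corollary 2.** The prediction (see [5], [8]) again has the form (1.2). Its coefficients have a modified Euler product, which is still bounded. They also contain further values of $\zeta$ and $1/\zeta$ at points with real part at least $1+\gamma$. So (1.3) and Lemma 2 continue to hold.

On the Riemann Hypothesis, $1/\zeta(s)$ is regular and of polynomial growth for $\sigma\ge\frac12+\gamma$. The proof of (2.5) therefore applies to it, and averaging over $|a_l'|,|b_l'|\le T^\eta$ replaces each new factor by 1. The rest of the proof is unchanged. ∎

## 4. Shifts close to $T$

With larger shifts the $\chi$-factors alone can imitate a linear phase to high order. No summation formula is then required, and the fourth moment is included.

**THEOREM 2.** *Let $k\ge2$ and $1-\frac1{4k^2}\le\theta<1$. Then, for all sufficiently large $T$,*

$$E_k(T,T^\theta)\gg\bigl(T^{1-k(1-\theta)}\bigr)^{k/(k+1)}.\tag{4.1}$$

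**Proof.** Let $H=T^\theta$ and $\eta=\frac1{10}$. Fix algebraically independent numbers $x_1,\dots,x_k\in(0,\frac12)$ and a sufficiently small $\delta>0$. Put

$$a_l=Hx_l,\qquad q=\bigl\lfloor\delta^{-1}(T_0/H)^k\bigr\rfloor\ll T^{1/(4k)},\qquad Y=T_0/q,$$

and define monic polynomials

$$Q_a(t)=\prod_{l=1}^k(t+a_l),\qquad Q_b(t)=Q_a(t)+\frac{Q_a(t)-(t-T_0)^k}q.\tag{4.2}$$

Let $p(x)=\prod_l(x+x_l)$. As $T\to\infty$, the polynomial $H^{-k}Q_b(Hx)$ tends to $p(x)-(-1)^k\delta$. Hence $Q_b(t)=\prod_l(t+b_l)$, with real numbers $b_l$ satisfying

$$\frac{b_l}H=x_l-\frac{(-1)^k\delta}{p'(-x_l)}+O(\delta^2).\tag{4.3}$$

These are our shifts. We take $L=20q$ and allow each shift to be perturbed by at most $LT^\eta$. The resulting systems are admissible and of size at most $H$.

If $U\ne V$, then $|\Delta_{U,V}|\gg H$ by (4.3) and the choice of the $x_l$. The same is true if $U=V$ is a proper non-empty subset. Indeed $\sum_{l\in U}1/p'(-x_l)$ is then a non-zero rational function of $x_1,\dots,x_k$, since it has a pole along $x_l=x_m$ for $l\in U$, $m\notin U$. These pairs oscillate by Lemma 2a).

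Let $\Phi$ be the phase of the pair $U=V=\{1,\dots,k\}$, for the unperturbed shifts. By (2.1) and (4.2),

$$\Phi'(t)=\log\frac{Q_b(t)}{Q_a(t)}+O(T^{-2})=\log\Bigl(1+\frac1q\Bigl(1-\frac{(t-T_0)^k}{Q_a(t)}\Bigr)\Bigr)+O(T^{-2}).\tag{4.4}$$

We have $|t-T_0|^k\le\frac19Q_a(t)$ by (2.2). So the first derivative of $\Phi(T_0y)$ is $\asymp Y$, and the higher ones are $O(Y)$. The perturbations change them by $O(LT^\eta)=o(Y)$. Thus this pair oscillates too, and (2.3) holds.

We now average over all $2k$ shifts. Let $\omega$ be supported in $[-1,1]$ and equal to 1 on $[-\frac12,\frac12]$. For a shift $c$ use the measure (2.4) with $X=(T_0+c)/2\pi m_c$, where

$$m_{a_1}=q,\qquad m_{b_1}=q+1,\qquad m_c=1\ \text{ otherwise}.$$

In (2.6) the term of index $m$ then has the weight

$$\omega\Bigl(L\log\frac{t+c}{T_0+c}-L\log\frac m{m_c}\Bigr).$$

For $c=a_2$ only $m=1$ can occur, and it requires $|\log y|\le\frac3{2L}$. For such $y$ every other factor requires $|\log(m/m_c)|\le3/L$, that is, $m=m_c$. Each of the sums in (2.6) is $O(1)$. Consequently (2.3) gives

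$$\frac1q\Bigl|\int g_0(y)\,w(t/T)\,e^{i\Phi(t)}\Bigl(\frac q{q+1}\Bigr)^{it}dt\Bigr|\ll E_k(T,H)+q^2T^{1/4}.\tag{4.5}$$

Here $g_0$ is the product of the $2k$ weights. It has total variation $O(1)$ and equals 1 for $|y-1|\le1/(4L)$.

Include the $O$-term of (4.4) in the amplitude. The phase in (4.5) is then $Y\phi(y)$, where

$$\phi'(y)=q\log\Bigl(1-\frac{(y-1)^k}{(q+1)\prod_l(y+a_l/T_0)}\Bigr).$$

This satisfies the hypothesis of Lemma 1b) with $d=k$. If $g_0$ is replaced by 1, the left-hand side of (4.5) is therefore

$$\asymp q^{-1}TY^{-1/(k+1)}\asymp Y^{k/(k+1)}.$$

Wherever $g_0\ne1$ we have $|\phi'|\gg q^{-k}$, and $\phi'$ is monotonic on each of $O(1)$ intervals. By the first derivative test [16, Lemma 4.2] and partial integration, the replacement costs $O(q^{-1}T\cdot q^k/Y)=O(q^k)$.

Finally $q^k+q^2T^{1/4}\ll T^{1/2}$, whereas $Y^{k/(k+1)}\gg T^{7/12}$. Since $Y\asymp T^{1-k(1-\theta)}$, we obtain (4.1). ∎

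Letting $\theta$ tend to 1, we deduce

**Corollary 3.** *For $k\ge2$, the right-hand side of (1.4) cannot be replaced by $T^c$ with any $c<k/(k+1)$ independent of $\varepsilon$. In particular (1.4) is false for the fourth moment, and no exponent $c<1$ serves for all $k$.*

## 5. Shifts below $\sqrt T$

The proof of Theorem 1 depends on the term $A^2/t$ in the phase $\psi(t)$. If all shifts are $O(\sqrt T)$, then every product of $\chi$-factors in (1.2) is a pure power $t^{i\Delta}$ times a function of $t/T$ with bounded derivatives. The Mellin transform of such a weight is concentrated on an interval of bounded length. On the Lindelöf Hypothesis, sums like the one in Lemma 5 then equal their polar terms up to $O(T^{1/2+\varepsilon})$. Thus the construction stops exactly at $\sqrt T$, which suggests the following replacement for (1.4).

**Conjecture.** *For every $k$ and every $\varepsilon>0$ we have $E_k(T,\sqrt T)\ll T^{1/2+\varepsilon}$.*

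We do not prove this. Theorem 1 shows that, for $k\ge3$, the range $\sqrt T$ in it cannot be enlarged to any higher power of $T$. For $k=2$ our results leave (1.6) undecided when $\theta<\frac{15}{16}$.
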